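\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Vector-valued forms from one Fourier coefficient]
{Obtaining vector-valued Siegel modular forms from one Fourier coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives short proofs of the results of Cl\'ery and van der Geer on
vector-valued Siegel modular forms in the Taylor expansions of scalar-valued
ones. We treat the general construction, the Schottky form, and the cusp forms
of degree $5$ and $7$. In each application it suffices to know that one Fourier
coefficient of the scalar-valued form is non-zero.
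\end{abstract}

\maketitle

\section{Introduction}

In this note we simplify the proof that the `siblings of Delta' arise by
developing scalar-valued Siegel modular forms along
$\HH_m\times\HH_n\subset\HH_{m+n}$. Cl\'ery and van der Geer \cite{CvdG} showed
that the first non-zero term of such a development is a vector-valued modular
form, as are certain parts of later terms. From the Schottky form $J_8$ they
obtained the cusp forms $\chi_{10}$, $\chi_{6,8}$ and $\chi_{4,0,8}$. From the
Ikeda lift of $\Delta$ to degree $8$ they obtained cusp forms of weight
$(2,0,\ldots,0,10)$ in degrees $5$ and $7$. These results, announced in their
introduction, are Propositions 2.1--2.3, 3.1 and 7.1 of \cite{CvdG}. We prove
them as Propositions \ref{general}, \ref{schottky} and \ref{ikeda}.

For $J_8$ the proof in \cite{CvdG} decomposes symmetric powers of the conormal
bundle, uses the dimensions of ten spaces of cusp forms of degree $2$, and
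establishes non-vanishing by calculations that are not displayed. Later,
Cl\'ery, Faber and van der Geer \cite[\S5]{CFvdG} computed the term along
$\HH_3\times\HH_1$ with theta constants. In degrees $5$ and $7$ the proof in
\cite{CvdG} goes through two tables of Fourier coefficients.

We use two observations instead. First, the argument that makes the leading term
modular still works if the normal coordinate $z$ is confined to matrices of rank
at most one. The leading term of $J_8$ along $\HH_2\times\HH_2$ is divisible by
$\det z$, so on these matrices the next term becomes the leading one. Second,
once the diagonal blocks in the Fourier expansion are fixed to be suitable root
lattices, the remaining exponential sum is too short to vanish to high order.
For $J_8$ this forces it to be a product of two determinants, and all three
non-vanishing statements follow.

Several ingredients are known. The comparison of leading terms is the one used
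for Jacobi forms by Eichler and Zagier \cite[\S3]{EZ}; see \cite{BCE} for a
treatment of the construction in coordinates for unitary groups. The proof of
Lemma \ref{small} follows an argument of van der Geer \cite[\S5]{vdG}. Comparing
the two theta series of weight $8$ by counting roots goes back to Kneser
\cite{Kneser}. Restriction as a source of relations among Fourier coefficients
is used by Poor and Yuen \cite{PY} and in \cite[\S7]{CvdG}.

Like \cite{CvdG}, we quote the equalities
$\dim S_{4,0,8}(\Gamma_3)=\dim S_{10}(\Gamma_6)=1$, see \cite{Taibi}. They serve
only to call the non-zero forms constructed in these two spaces generators.

\section{Restricting Taylor Terms to a Cone}

Let $\Gamma_g={\rm Sp}(2g,\ZZ)$ and $g=m+n$. We write $f\in M_k(\Gamma_g)$ as a
function $f(\tau',z,\tau'')$ of the blocks of
$\tau=\left(\begin{smallmatrix}\tau'&z\\ z^t&\tau''\end{smallmatrix}\right)$,
where $\tau'\in\HH_m$ and $\tau''\in\HH_n$. Let $t_r=t_r(f)$ be the part of
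degree $r$ of its Taylor series in $z$, and put $w=2\pi i z$.

The group $\GL_m\times\GL_n$ acts on homogeneous polynomials of degree $r$ by
$P(z)\mapsto P(M^tzN)$. This is the representation $\Sym^r(\CC^m\otimes\CC^n)$,
and its projection to $\Sym^r\CC^m\otimes\Sym^r\CC^n$ is the substitution
$w=uv^t$ with $u\in\CC^m$ and $v\in\CC^n$. We denote the image of $t_r$ by
$\bar t_r$. For $n=1$ we can identify $\bar t_r$ with $t_r$. The weight
$\Sym^r\otimes\det^k$ is written $(r,0,\ldots,0,k)$.

We index Fourier coefficients by even matrices, so that
$f=\sum_{T\geq0} a_f(T)e^{\pi i\Tr(T\tau)}$. For even $k$ the coefficient
$a_f(T)$ depends only on the lattice with Gram matrix $T$. The name of a root
lattice also denotes its Cartan matrix. Grouping the terms by their diagonal
blocks gives
\begin{equation}\label{fourier}
f=\sum_{A,B}\phi_{A,B}(w)\,e^{\pi i\Tr(A\tau')+\pi i\Tr(B\tau'')},\qquad
\phi_{A,B}(w)=\sum_R
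a_f\!\left(\begin{smallmatrix}A&R\\ R^t&B\end{smallmatrix}\right)
e^{\langle R,w\rangle},
\end{equation}
where $\langle R,w\rangle=\sum R_{ij}w_{ij}$ and the sum over $R$ is finite. The
Fourier coefficient of $t_r$ at $(A,B)$ is the part of degree $r$ of
$\phi_{A,B}$.

\begin{proposition}\label{general}
Let $f\in M_k(\Gamma_g)$, let $r\geq0$, and let $s=r$ or $s=r+1$.
\begin{enumerate}
\item If $t_i=0$ for $i<r$, then the projection of $t_s$ to any irreducible
summand $\rho'\otimes\rho''$ of $\Sym^s(\CC^m\otimes\CC^n)$ lies in
$M_{\rho'\otimes\det^k}(\Gamma_m)\otimes M_{\rho''\otimes\det^k}(\Gamma_n)$.
\item If $\bar t_i=0$ for $i<r$, then
$\bar t_s\in M_{s,0,\ldots,0,k}(\Gamma_m)\otimes M_{s,0,\ldots,0,k}(\Gamma_n)$,
where a factor of degree one means $M_{k+s}(\Gamma_1)$.
\end{enumerate}
If $f$ is a cusp form, one obtains cusp forms.
\end{proposition}

\begin{proof}
Let $\gamma=(a,b;c,d)\in\Gamma_m\subset\Gamma_g$ and $M=c\tau'+d$. The factor of
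automorphy of $\gamma$ on $\HH_g$ is
$\left(\begin{smallmatrix}M&cz\\0&1\end{smallmatrix}\right)$, and $\gamma$ sends
$(\tau',z,\tau'')$ to $(\gamma\tau',(M^t)^{-1}z,\tau''-z^tM^{-1}cz)$. Hence
\begin{equation}\label{law}
f(\gamma\tau',\,\epsilon z,\,\tau''-\epsilon^2z^tcM^tz)
=\det(M)^k f(\tau',\,\epsilon M^tz,\,\tau'')
\end{equation}
for small $\epsilon$. Take $z$ arbitrary in case (1), and of rank at most one in
case (2). Then the $t_i$ with $i<r$ vanish at $z$ and at $M^tz$, whatever the
diagonal blocks are. So the shift of $\tau''$ changes the left side by
$O(\epsilon^{r+2})$, and the coefficients of $\epsilon^s$ give
$$
t_s(\gamma\tau',z,\tau'')=\det(M)^k\,t_s(\tau',M^tz,\tau'').
$$
The same argument applies to $\Gamma_n$. Holomorphy at infinity and cuspidality
follow from \eqref{fourier}. Since spaces of modular forms are
finite-dimensional, a function that is modular in each variable lies in their
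tensor product.
\end{proof}

Let $f_A$ be the sum of the terms of \eqref{fourier} with given $A$. In the
analogue of \eqref{law} for $\Gamma_n$ the variable $\tau'$ is translated by a
matrix independent of $\tau'$. By uniqueness of the Fourier expansion in $\tau'$
that identity holds for each $f_A$. So, as far as modularity in $\tau''$ is
concerned, the proposition applies to each $f_A$ separately.

\section{Small Weights in Degree Two}

We use two classical facts. Igusa's cusp form $\chi_{10}$, normalized to have
coefficient $1$ at $A_2$, has as its divisor twice the $\Gamma_2$-orbit of
$\HH_1\times\HH_1$, see \cite[III.1]{FreitagBook}. And $M_{j,k}(\Gamma_2)=0$ for
$k\leq0$, except that $M_{0,0}(\Gamma_2)=\CC$, see \cite{Freitag}.

\begin{lemma}\label{small}
The only cusp forms on $\Gamma_2$ of weight $(j,k)$ with $j+2k\leq20$ are the
multiples of $\chi_{10}$. Moreover, $\dim S_{6,8}(\Gamma_2)\leq1$.
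\end{lemma}

\begin{proof}
View $h\in S_{j,k}(\Gamma_2)$ as a form of degree $j$ in $u_1,u_2$, and suppose
that $h=O(z^r)$, where $z=\tau_{12}$. The factor of automorphy in the preceding
proof is ${\rm diag}(M,1)+O(z)$. So the same comparison of lowest terms puts the
coefficient of $z^ru_1^{j-i}u_2^i$ in
$$
S_{k+r+j-i}(\Gamma_1)\otimes S_{k+r+i}(\Gamma_1).
$$
This space is zero if the sum $j+2k+2r$ of the two weights is less than $24$.

If $j+2k\leq20$ we conclude that $h=O(z^2)$. Then $h/\chi_{10}$ is holomorphic of
weight $(j,k-10)$, and the first claim follows. In weight $(6,8)$ we conclude
that $h=c\,z\,u_1^3u_2^3\,\Delta\otimes\Delta+O(z^2)$ with $c\in\CC$. If $c=0$,
then $h/\chi_{10}\in M_{6,-2}(\Gamma_2)=0$. So $c$ determines $h$.
\end{proof}

\section{Developing the Schottky Form}

Up to a scalar, $J_8$ is the difference of the theta series of degree $4$ of
$E_8\oplus E_8$ and $D_{16}^+$. It lies in $S_8(\Gamma_4)$, see \cite{Kneser}.
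The only other property we need is that its coefficient at $A_4$ is non-zero.

To see this, count the ordered quadruples of roots with mutual inner products
$1$. In $E_8\oplus E_8$ there are $2\cdot240\cdot56\cdot27\cdot16$ of them; the
last four factors are the numbers of vertices of the root polytope of $E_8$ and
its successive vertex figures \cite[\S11.8]{Coxeter}. In $D_{16}^+$ a root is a
sum of two orthogonal signed basis vectors, and four distinct pairs that meet
pairwise have a common element. So the quadruples are $(x_0+x_i)_{1\leq i\leq4}$
with orthogonal signed basis vectors $x_0,\ldots,x_4$, and there are
$32\cdot30\cdot28\cdot26\cdot24$ of them. Only the second number is divisible by
$13$. We normalize $J_8$ by $a_{J_8}(A_4)=-1$.

Now put
$$
D(w)=\det\begin{pmatrix}e^{w_{11}}&e^{w_{12}}&1\\
e^{w_{21}}&e^{w_{22}}&1\\ 1&1&1\end{pmatrix}
=(e^{w_{11}}-1)(e^{w_{22}}-1)-(e^{w_{12}}-1)(e^{w_{21}}-1).
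$$
From $e^x-1=x(1+x/2+\cdots)$ we get the leading terms
\begin{equation}\label{lead}
D(w)=\det w+\cdots,\qquad D(uv^t)=\tfrac12\,p(u)p(v)+\cdots,
\end{equation}
where $p(u)=u_1u_2(u_1-u_2)$.

\begin{lemma}\label{det}
If a cusp form $f$ of even weight on $\Gamma_4$ vanishes to order at least $4$
along $\HH_2\times\HH_2$, then $\phi_{A_2,A_2}(w)=-a_f(A_4)\,D(w)D(-w)$.
\end{lemma}

\begin{proof}
A positive definite even matrix with diagonal blocks $A_2,A_2$ is the Gram
matrix of independent roots $\alpha_1,\alpha_2,\beta_1,\beta_2$. Adjoin the
roots $\alpha_3=-\alpha_1-\alpha_2$ and $\beta_3=-\beta_1-\beta_2$. Extend $R$
to the $3\times3$ matrix $(\alpha_i\cdot\beta_j)$, and extend $w$ by zeros.

The extended $R$ has entries $0,\pm1$, and its row and column sums are zero.
Each non-zero row of such a matrix is a permutation of $(1,-1,0)$. So under
permutations of rows and columns these matrices form three orbits: the zero
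matrix, the $18$ matrices with a zero row and two opposite non-zero rows, and
the $12$ matrices whose rows are the three cyclic shifts of a non-zero row.

Let $\Sigma_{18}$ and $\Sigma_{12}$ be the sums of $e^{\langle R,w\rangle}$ over
the last two orbits. Permuting the $\alpha_i$ or the $\beta_j$ does not change
the lattice. So $\phi_{A_2,A_2}$ is a linear combination of
$1,\Sigma_{18},\Sigma_{12}$. The coefficient of $\Sigma_{18}$ is $a_f(A_4)$,
since the Cartan matrix $A_4$ belongs to that orbit. On the other hand, summing
over pairs of permutation matrices gives
$$
D(w)D(-w)=\sum_{P,Q}\det(PQ)\,e^{\langle P-Q,w\rangle}
=6-\Sigma_{18}+\Sigma_{12}.
$$
Thus $\phi_{A_2,A_2}$ is a combination of $1$, $\Sigma_{18}-18$ and $D(w)D(-w)$.
The leading terms of these are $1$, $\frac12\sum\langle R,w\rangle^2$ and
$(\det w)^2$, of degrees $0$, $2$ and $4$. By hypothesis only the last function
occurs, and the coefficient of $\Sigma_{18}$ gives the factor.
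\end{proof}

\begin{proposition}\label{schottky}
Along $\HH_2\times\HH_2$ the Schottky form vanishes to order $4$, and
$$
t_4(J_8)=\chi_{10}(\tau')\chi_{10}(\tau'')(\det w)^2,\qquad
\bar t_6(J_8)=-\tfrac14\,\chi_{6,8}\otimes\chi_{6,8},
$$
where $\chi_{6,8}$ generates $S_{6,8}(\Gamma_2)$ and has coefficient $p(u)^2$ at
$A_2$. Along $\HH_3\times\HH_1$ it also vanishes to order $4$, and
$t_4(J_8)=\chi_{4,0,8}\otimes\Delta$, where
$\chi_{4,0,8}\in S_{4,0,8}(\Gamma_3)$ is non-zero, hence a generator.
\end{proposition}

\begin{proof}
Take $m=n=2$. As a function of $\tau'$, the first non-zero term $t_r$ is a sum
of cusp forms of weights $(j,k)=(r-2l,8+l)$, and these have $j+2k=16+r$. Lemma
\ref{small} shows that $r\geq4$ and that only the weight $(0,10)$ occurs in
$t_4$. This weight corresponds to the polynomials with
$P(M^tz)=\det(M)^2P(z)$, that is, to the multiples of $(\det z)^2$. Applying the
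lemma in both variables we get
$t_4=c\,\chi_{10}(\tau')\chi_{10}(\tau'')(\det w)^2$. By Lemma \ref{det} we have
$\phi_{A_2,A_2}=D(w)D(-w)$, so \eqref{lead} gives $c=1$.

Since $\det(uv^t)=0$, we have $\bar t_i=0$ for $i<5$. By Proposition
\ref{general}(2) the term $\bar t_6$ lies in
$S_{6,8}(\Gamma_2)\otimes S_{6,8}(\Gamma_2)$. By \eqref{lead} its coefficient at
$(A_2,A_2)$ is $-\frac14p(u)^2p(v)^2\neq0$. As $\dim S_{6,8}(\Gamma_2)\leq1$,
the second formula follows.

The form $\chi_{10}(\tau'')$ has order exactly $2$ in $\tau_{34}$. So by the
first formula the monomial $\tau_{13}^2\tau_{24}^2\tau_{34}^2$ occurs in the
expansion of $J_8$ in $\tau_{13},\tau_{23},\tau_{14},\tau_{24},\tau_{34}$. It
has degree $4$ in the last three variables. Hence the first non-zero term $t_r$
along $\HH_3\times\HH_1$ has $r\leq4$. This term lies in
$S_{r,0,8}(\Gamma_3)\otimes S_{8+r}(\Gamma_1)$, so $r=4$ and the second factor
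is $\CC\Delta$.
\end{proof}

\section{Descending from Degree Eight}

Let $F=I_8(\Delta)\in S_{10}(\Gamma_8)$ be the Ikeda lift of $\Delta$. By its
definition \cite{Ikeda}, $a_F(E_8)$ is the first coefficient of the form
$q-56q^4+\cdots$ of weight $13/2$ that corresponds to $\Delta$. So
$a_F(E_8)=1$, and we need nothing else about $F$. We also use that
$S_{2,10}(\Gamma_2)=0$, see \cite{Satoh}.

\begin{proposition}\label{ikeda}
The restriction of $F$ to $\HH_6\times\HH_2$ is $G\otimes\chi_{10}$, where
$G\in S_{10}(\Gamma_6)$ is non-zero, hence a generator. The first non-zero terms
of $F$ along $\HH_7\times\HH_1$ and of $G$ along $\HH_5\times\HH_1$ are
$$
t_2(F)\in S_{2,0,0,0,0,0,10}(\Gamma_7)\otimes\CC\Delta,\qquad
t_2(G)\in S_{2,0,0,0,10}(\Gamma_5)\otimes\CC\Delta.
$$
\end{proposition}

\begin{proof}
Let $(A,B)$ be $(E_7,A_1)$ or $(E_6,A_2)$. A positive definite even matrix with
these diagonal blocks and with $R\neq0$ defines an irreducible root lattice of
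rank $8$ containing $E_6$, which must be $E_8$. Such an $R$ exists, as one sees
by cutting an edge of the Dynkin diagram of $E_8$. So the coefficient of
$\bar t_2(F)$ at $(A,B)$ is a non-empty sum of non-zero squares,
\begin{equation}\label{squares}
\tfrac12\sum_{R\neq0}(u^tRv)^2\neq0.
\end{equation}
For $(E_7,A_1)$ this proves the claim about $t_2(F)$, since $t_0$ and $t_1$
vanish for lack of elliptic cusp forms of weights $10$ and $11$.

By Lemma \ref{small} the restriction of $F$ to $\HH_6\times\HH_2$ has the form
$G\otimes\chi_{10}$. Suppose that $a_G(E_6)=0$. Then $t_0(F_{E_6})=0$. By the
remark after Proposition \ref{general}, for fixed $\tau'$ and $u$ the term
$\bar t_2(F_{E_6})$ then lies in $S_{2,10}(\Gamma_2)=0$. This contradicts
\eqref{squares}, so $a_G(E_6)\neq0$.

Finally consider $\phi_{D_5,A_1}$ for $G$. The columns $R$ list the inner
products of a basis of $D_5$ with a vector $y$ of the dual lattice
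$\ZZ^5\cup(\ZZ+\frac12)^5$, and positive definiteness means $y\cdot y<2$. So $y$
is zero, a signed basis vector, or one of the $32$ vectors
$(\pm\frac12,\ldots,\pm\frac12)$. These last ones give a root lattice of rank
$6$ and determinant $4(2-\frac54)=3$, which is $E_6$. Restrict $w$ to the line,
with parameter $x$, on which $\langle R,w\rangle=2y_1x$. There
$$
\phi_{D_5,A_1}=c_0+16\,a_G(E_6)(e^x+e^{-x})+c_2(e^{2x}+e^{-2x})
$$
for some constants $c_0,c_2$. This is $e^{-2x}$ times a non-zero polynomial of
degree at most $4$ in $e^x$, so it has order at most $4$ at $x=0$. Hence the
first non-zero term $t_r(G)$ along $\HH_5\times\HH_1$ has $r\leq4$. By
Proposition \ref{general} we also have $S_{10+r}(\Gamma_1)\neq0$, and so $r=2$.
\end{proof}

\end{document}
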